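\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Optimal Entropy Bounds for Rotating Quantum Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove upper bounds on the entropy $S$, relative to the vacuum, of a quantum system of energy $E$ and spin $s$ localized in a ball of radius $R$. In every conformal field theory $S\le\pi[RE-s^2/(RE)]$, which is at most {\it one half} of the bound $2\pi\sqrt{(RE)^2-s^2}$ conjectured by Hod. For free scalar fields of any mass $S\le2\pi RE-4s$. In a general relativistic field theory $S\le2\pi[RE-s^2/(4RE)]$, which strengthens Longo's theorem $S\le 2\pi RE$. The conformal and the general bounds are {\it optimal} for all allowed values of $R$, $E$ and $s$. In particular, localized states of massive high-spin fields violate Hod's formula.
\end{abstract}
\maketitle

Black-hole thermodynamics has consequences for matter that never comes near a black hole. The generalized second law (GSL) \cite{GSL} requires a hole that swallows a body to gain at least as much entropy as the body carried. The gain depends on the energy delivered to the hole, and this energy can be lowered only until the body touches the horizon. Bekenstein \cite{Bek} inferred that a system of energy $E$ and circumscribing radius $R$ obeys (we set $\hbar=c=1$)
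\begin{equation}\label{bek}
S\le 2\pi RE\ .
\end{equation}
Hod \cite{Hod} repeated the gedanken experiment with a body of spin $s$. The coupling of the spin to the orbital motion reduces the gain further, and he was led to conjecture
\begin{equation}\label{hod}
S\le 2\pi\sqrt{(RE)^2-s^2}\ .
\end{equation}
A term for electric charge was added soon afterwards \cite{charge}, and other bounds have been proposed for extensive systems \cite{Gour}. For a general neutral system, Eq.~(\ref{hod}) is the strongest spin-dependent proposal known to us. Its mechanical corollary is M{\o}ller's inequality $s\le RE$ \cite{Moller}, which Dain has proved for classical electromagnetic fields \cite{Dain}. As far as we know, Eq.~(\ref{hod}) itself has not been derived from quantum field theory.

Much more is known when spin is ignored. The argument from the GSL has been disputed \cite{UW}, and Eq.~(\ref{bek}) fails for several natural definitions of its terms \cite{Page}. Casini \cite{Casini}, building on Ref.~\cite{MMR}, obtained a valid version by comparing the system with the vacuum and replacing $2\pi RE$ by a modular energy. Longo \cite{Longo} later proved Eq.~(\ref{bek}) with the ordinary energy, for strictly localized states and with $S$ the entropy relative to the vacuum. His theorem has been extended to approximately localized and charged states \cite{HL} and to wave packets \cite{HLM}. In conformal theories a positivity argument of Blanco and Casini \cite{BC} lowers the coefficient from $2\pi$ to $\pi$; see also Ref.~\cite{BWang}, which gives a sharp bound for chiral theories. None of these field-theoretic bounds involves the spin.

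In this paper we determine how the bound depends on spin, in the setting of Ref.~\cite{Longo}. We first derive a bound for all relativistic theories. We then improve on Eq.~(\ref{hod}) for conformal theories and, over most of the range of $s$, for massive scalar fields. Finally we construct states that come arbitrarily close to the general and the conformal bounds.

A rough picture shows why spin should matter. Seen from inside a ball, the vacuum is thermal, with a local temperature that diverges at the surface. Energy stored near the surface therefore contributes little entropy. But a system with large $s/E$ must keep much of its energy far from the axis. This picture is only a guide, because quantum energy densities need not be positive. The derivations below use no local energy condition.

We consider a Poincar\'e-covariant theory with positive energy in four-dimensional flat spacetime. Each region $O$ has a von Neumann algebra ${\cal A}(O)$, which grows with $O$, and the vacuum $\Omega$ is cyclic and separating for the regions used below. We write $\Delta_O$ for the vacuum modular operator and $K_O=-\ln\Delta_O$. The generator $Q[\zeta]$ of a symmetry is linear in its vector field $\zeta$, with
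\begin{equation}\label{gen}
Q[\partial_t]=H,\quad Q[\partial_y]=-P_y,\quad Q[x\partial_t+t\partial_x]=N_x,\quad Q[x\partial_y-y\partial_x]=-J\ .
\end{equation}
We assume the Bisognano-Wichmann property, which is a theorem for Wightman fields \cite{BiWi}: for a Rindler wedge $W$, $K_W$ is $2\pi$ times the generator of the boost that preserves $W$ and is future directed in it.

The system occupies a ball of radius $R$ at $t=0$, whose domain of dependence is $D=\{|t|+|{\bf x}|<R\}$. Its state is {\it localized} there:
\begin{equation}\label{loc}
\xi=V\Omega,\qquad V\in{\cal A}(D),\qquad V^*V=1\ .
\end{equation}
Equivalently, every operator commuting with ${\cal A}(D)$ has its vacuum expectation value. We assume that $\xi$ lies in the domains of the generators of the spacetime symmetry group. We put $E=\langle H\rangle>0$, choose the $z$ axis along the mean angular momentum, and put $s=\langle J\rangle\ge0$. For a system at rest these are the proper energy and the intrinsic spin.

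The entropy $S$ is the relative entropy of $\xi$ with respect to $\Omega$ on ${\cal A}(D)$. We need two known facts about it. Relative entropy does not increase under a measurement or under restriction to a subalgebra \cite{Araki}. Also, if $V$ is an isometry in ${\cal A}(O)$, the relative entropy of $V\Omega$ on ${\cal A}(O)$ equals $\langle K_O\rangle$ \cite{Longo}. Hence
\begin{equation}\label{mono}
S=\langle K_D\rangle\le\langle K_O\rangle\qquad\text{for }O\supset D\ .
\end{equation}

A bound on $S$ also bounds the entropy in the sense of {\it counting states}, as in Refs.~\cite{comm}. Suppose that a measurement in $D$ identifies each of ${\cal N}$ localized states with error probability at most $\epsilon$. One of its outcomes has probability $p_0\le1/{\cal N}$ in the vacuum, and probability $p_1\ge1-\epsilon$ in the corresponding state. For that state,
\begin{equation}\label{count}
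S\ge p_1\ln\frac{p_1}{p_0}+(1-p_1)\ln\frac{1-p_1}{1-p_0}\ge(1-\epsilon)\ln{\cal N}-\ln2\ .
\end{equation}

We begin with the general bound. Equation (\ref{bek}) can be obtained by averaging Eq.~(\ref{mono}) over two opposite wedges \cite{HLM}. To bring in the spin, we give the wedges a velocity parallel to their edges, which plays the role of the orbital motion in Ref.~\cite{Hod}. For real $b$ let
\begin{equation}\label{wedge}
W_b=\{x+|t'|<\gamma R\},\qquad t'=\gamma t+by,\qquad\gamma=\sqrt{1+b^2}\ .
\end{equation}
This wedge contains $D$, since the Cauchy-Schwarz inequality gives $x+|t'|\le\gamma|t|+\gamma\sqrt{x^2+y^2}$. Its boost field is $(\gamma R-x)(\gamma\partial_t-b\partial_y)-t'\partial_x$. By Eq.~(\ref{gen}),
\begin{equation}\label{KW}
K_{W_b}=2\pi\left[\gamma^2RH-bJ+\gamma\,(bRP_y-N_x)\right]\ .
\end{equation}
A rotation by $\pi$ about the $z$ axis gives a second wedge containing $D$, and reverses the signs of $P_y$ and $N_x$. Averaging Eq.~(\ref{mono}) over the two wedges, we find
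\begin{equation}\label{family}
S\le2\pi\left[(1+b^2)RE-bs\right]\ .
\end{equation}
The right-hand side is smallest at $b=s/(2RE)$. We thus obtain the {\it universal} bound
\begin{equation}\label{general}
S\le2\pi\left(RE-\frac{s^2}{4RE}\right)\ .
\end{equation}
It is stronger than Longo's bound whenever $s\ne0$. Since $S\ge0$, it also implies $s\le2RE$.

Had we placed the edge of the wedge at $x=R$ rather than at $x=\gamma R$, the right-hand side of Eq.~(\ref{family}) would have been $2\pi(\sqrt{1+b^2}\,RE-bs)$. This is exactly the gain in black-hole entropy found in Ref.~\cite{Hod}, with $b$ proportional to the total angular momentum of the falling body, and its minimum gives Eq.~(\ref{hod}). For $b\neq0$, however, that wedge does not contain the ball. We shall see that the resulting gap between Eqs.~(\ref{hod}) and (\ref{general}) cannot be closed without further assumptions.

Conformal invariance is one such assumption, and it takes us well below Eq.~(\ref{hod}). Let $X=(t,{\bf x})$ and $X^2={\bf x}^2-t^2$. For a constant vector $\ell$ define the special conformal field
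\begin{equation}\label{sct}
\zeta_\ell(X)=X^2\ell-2(\ell\cdot X)X\ ,
\end{equation}
and let $G$ and $G_y$ be its generators for $\ell=\partial_t$ and $\ell=\partial_y$. In a conformal theory, free or interacting, the modular Hamiltonian of the ball is \cite{conf}
\begin{equation}\label{KD}
K_D=\pi\left(RH-G/R\right)\ .
\end{equation}
We therefore need a lower bound on $\langle G\rangle$.

Blanco and Casini \cite{BC} showed that $G\ge0$ by conjugating $H$ with an inversion followed by a reflection, a map in the connected conformal group. We apply their argument to the {\it null} vector $\ell=\partial_t+\partial_y$, whose generator $H-P_y$ is non-negative. The inversion $X\to X/X^2$ followed by $z\to-z$ carries $\ell$ into $\zeta_\ell$. Hence $\zeta_\ell$ and all its translates have non-negative generators. A translation by $d$ along the $x$ axis turns $\zeta_\ell$ into
\begin{equation}\label{shift}
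\zeta_\ell+d^2\ell-2d\,(x\partial_t+t\partial_x+x\partial_y-y\partial_x)\ ,
\end{equation}
so that
\begin{equation}\label{positive}
G+G_y+d^2(H-P_y)-2d\,(N_x-J)\ge0\ .
\end{equation}
A rotation by $\pi$ about the $z$ axis reverses $G_y$, $P_y$ and $N_x$. Averaging the two inequalities gives $\langle G\rangle+d^2E+2ds\ge0$, a weak form of the conformal unitarity bound \cite{Mack}. The choice $d=-s/E$ yields $\langle G\rangle\ge s^2/E$. Together with Eqs.~(\ref{mono}) and (\ref{KD}), this proves that in {\it every conformal field theory}
\begin{equation}\label{cft}
S\le\pi\left(RE-\frac{s^2}{RE}\right)\ .
\end{equation}
M{\o}ller's inequality follows at once. The ratio of this bound to Eq.~(\ref{hod}) is $\frac12\sqrt{1-s^2/(RE)^2}$. It never exceeds one half, and it {\it vanishes} as the spin approaches its maximum.

We turn next to free scalar fields, with any finite number of species and arbitrary masses. No formula like Eq.~(\ref{KD}) is available, but the wedge can now be chosen separately for each particle. On one-particle wave functions in $L^2(d^3p/2\omega)$, the boost and rotation generators are
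\begin{equation}\label{onep}
\nu_x=i\omega\frac{\partial}{\partial p_x},\qquad \nu_y=i\omega\frac{\partial}{\partial p_y},\qquad j=\frac{p_y\nu_x-p_x\nu_y}{\omega}\ .
\end{equation}
Let $M$ be the one-particle density matrix of $\xi$, normalized to the mean particle number. For this derivation we assume that $M$ has a finite trace and finite second moments of $\omega$, $\nu_x$ and $\nu_y$. The state need not be coherent or Gaussian.

For a free field $\Delta_O={\cal F}(\delta_O)$, where $\delta_O$ is the one-particle modular operator and ${\cal F}$ denotes multiplicative second quantization. Two standard properties of $\delta_O$ will be used \cite{free}. It commutes with the unitary symmetries that preserve $O$. Moreover, for $O_1\subset O_2$ one has $\|\delta_{O_2}^{1/2}\psi\|=\|\delta_{O_1}^{1/2}\psi\|$ on the domain of $\delta_{O_1}^{1/2}$, because the Tomita operator of $O_2$ extends that of $O_1$.

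Consider the wedges $W_\pm=\{\pm x+|t|<R\}$, for which $-\ln\delta_{W_\pm}=2\pi(R\omega\mp\nu_x)$, and the slab $Z=W_+\cap W_-\supset D$. Let $\Theta_\pm$ project onto $j\ge0$ and $j<0$, and let $\Pi_\pm$ project onto $\pm p_y>0$. The $\Theta_\pm$ commute with $\delta_D$ and the $\Pi_\pm$ commute with $\delta_Z$. Therefore, on the domain of $\delta_D^{1/2}$,
\begin{equation}\label{split}
\|\delta_D^{1/2}\psi\|^2=\sum_{\sigma=\pm}\|\delta_Z^{1/2}\Theta_\sigma\psi\|^2
=\sum_{\sigma,\tau=\pm}\|\delta_{W_{\sigma\tau}}^{1/2}\,\Pi_\tau\Theta_\sigma\psi\|^2\ ,
\end{equation}
where $\sigma\tau$ is the product of the two signs. Define the isometry $T\psi=\bigoplus_{\sigma,\tau}\Pi_\tau\Theta_\sigma\psi$ and the operator $\hat\delta=\bigoplus_{\sigma,\tau}\delta_{W_{\sigma\tau}}$. By Eq.~(\ref{split}), $\hat\delta^{1/2}T\delta_D^{-1/2}$ extends to an isometry, and so does its second quantization. The Heinz-Kato inequality \cite{HK} then gives
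\begin{equation}\label{heinz}
\|{\cal F}(\hat\delta)^{\theta/2}{\cal F}(T)\xi\|^2\le\|\Delta_D^{\theta/2}\xi\|^2,\qquad0\le\theta\le1\ .
\end{equation}
Both sides equal $1$ at $\theta=0$. Comparing their right derivatives there \cite{note}, we find
\begin{equation}\label{trace}
S\le2\pi RE-2\pi\sum_{\sigma=\pm}\sigma\,{\rm tr}\left[\Theta_\sigma M\Theta_\sigma\,{\rm sgn}(p_y)\,\nu_x\right]\ .
\end{equation}

This holds for every right-handed choice of the axes ${\bf e}_x,{\bf e}_y$ in the equatorial plane. At fixed ${\bf p}$, the average of ${\rm sgn}({\bf p}\cdot{\bf e}_y)\,{\bf e}_x$ over these choices is $(2/\pi)(p_y,-p_x,0)/p_\perp$, where $p_\perp^2=p_x^2+p_y^2$. By Eq.~(\ref{onep}), ${\rm sgn}(p_y)\nu_x$ therefore averages to $(2/\pi)\omega j/p_\perp$. Since $\omega\ge p_\perp$ and ${\rm tr}(M|j|)\ge s$, we obtain for {\it free scalar fields of any mass}
\begin{equation}\label{scalar}
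S\le2\pi RE-4\,{\rm tr}\left(M\frac{\omega|j|}{p_\perp}\right)\le2\pi RE-4s\ .
\end{equation}
The correction is {\it linear} in the spin. This bound is stronger than Eq.~(\ref{hod}) for $0<s/(RE)<4\pi/(\pi^2+4)\simeq0.906$.

It remains to show that Eqs.~(\ref{general}) and (\ref{cft}) are optimal. One construction serves for both. Let $L$ be a positive integer. For mass $m=0$ we take a free complex scalar $\phi$, which is conformal, and put $\Phi=(\partial_x\mp i\partial_y)^L\phi$. The sign is chosen so that $\Phi^*$ at the spatial origin raises $J$ by $L$.

For $m>0$ we take the free complex field $\Psi$ of spin $L$, written as a symmetric tensor with $2L$ Dirac indices \cite{BaWi}. Its two-point functions $\langle\Psi(t,{\bf x})\Psi^*(0)\rangle$ and $\langle\Psi^*(0)\Psi(t,{\bf x})\rangle$ are given, up to a common constant, by the upper and lower signs in
\begin{equation}\label{twopoint}
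\int\frac{d^3p}{2\omega}\,(\omega+\boldsymbol{\alpha}\cdot{\bf p}\pm m\alpha_0)^{\otimes2L}\,e^{\mp i(\omega t-{\bf p}\cdot{\bf x})}\ ,
\end{equation}
where $\alpha_0,\boldsymbol{\alpha}$ are Dirac's anticommuting Hermitian matrices. This is a local Wightman field, and it satisfies our general assumptions. Let $\chi$ be the unit spinor with $\alpha_0\chi=\chi$ and spin up along $z$, so that $\chi^\dagger\boldsymbol{\alpha}\chi=0$. We put $\Phi=(\chi^\dagger)^{\otimes2L}\Psi$. Again $\Phi^*$ at the spatial origin raises $J$ by $L$.

In either case let $A^*=\int f(t)\Phi^*(t,{\bf 0})\,dt$, where $f$ is smooth and has compact support in $|t|<R$, and let $F(\omega)=\int f(t)e^{i\omega t}dt$. The two-point functions give, after a normalization of $\Phi$,
\begin{equation}\label{Ipm}
I_+\equiv\|A^*\Omega\|^2=\int_m^\infty w|F|^2d\omega,\qquad
I_-\equiv\|A\Omega\|^2=\int_{-\infty}^{-m}w|F|^2d\omega\ ,
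\end{equation}
with the same form of the weight for $m=0$ and $m>0$:
\begin{equation}\label{weight}
w(\omega)=(\omega+m)^{2L}\sqrt{\omega^2-m^2}\ .
\end{equation}
If $I_+>I_-$, the operator $a=A/\sqrt{I_+-I_-}$ obeys $[a,a^*]=1$. Its Weyl operators are strong limits of ones smeared in space as well as in time, so they belong to ${\cal A}(D)$. The vacuum is Gaussian and has zero charge. Its restriction to this oscillator is therefore the thermal state proportional to $e^{-\beta a^*a}$, with $\beta=\ln(I_+/I_-)$.

For $k>0$ we now take the localized state $\xi=\exp[\sqrt k\,(a^*-a)]\Omega$. It is a coherent state with one-particle amplitude $\sqrt k(a^*-a)\Omega$, and it meets our domain assumption because $f$ is smooth. The displacement leaves the von Neumann entropy of the oscillator unchanged and raises $\langle a^*a\rangle$ by $k$. The relative entropy of the oscillator is thus $\beta k$, and $S$ is at least as large. The particle $a^*\Omega$ and the antiparticle $a\Omega$ are eigenvectors of $J$ with eigenvalues $\pm L$, and their momentum distributions are even. The system is therefore at rest, its spin points along $z$, and
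\begin{equation}\label{SEs}
S\ge k\beta,\qquad s=kL,\qquad E=\frac{k}{I_+-I_-}\int_{|\omega|>m}|\omega|\,w|F|^2d\omega\ .
\end{equation}

The task is to make $I_-/I_+$ small at a given energy. We use the regular Coulomb wave function \cite{DLMF}
\begin{equation}\label{coulomb}
u_\eta(\rho)=\frac{e^{-\pi\eta/2}\,(\rho/2)^{L+1}}{|\Gamma(L+1+i\eta)|}\int_{-1}^1e^{i\rho t}(1+t)^{L-i\eta}(1-t)^{L+i\eta}\,dt\ .
\end{equation}
It is real, it is positive for small $\rho>0$, and it satisfies
\begin{equation}\label{ode}
u''+qu=0,\qquad q=1-\frac{2\eta}{\rho}-\frac{L(L+1)}{\rho^2},\qquad\lim_{\rho\to+\infty}(u^2+u'^2)=1\ .
\end{equation}
The substitution $t\to-t$ in Eq.~(\ref{coulomb}) shows that
\begin{equation}\label{reflect}
|u_\eta(-\rho)|=e^{-\pi\eta}\,|u_{-\eta}(\rho)|\ .
\end{equation}

We need estimates that are uniform in $\rho>0$. The function $q$ has one positive zero $\rho_0$. Beyond it $q>0$, and
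\begin{equation}\label{sonin}
(u'^2+qu^2)'=q'u^2,\qquad(u^2+u'^2/q)'=-q'u'^2/q^2\ .
\end{equation}
Let $\eta>0$. For $u_\eta$ the function $q$ increases to $1$. Hence $u'^2+qu^2\le1$ and $u^2+u'^2/q\ge1$ beyond $\rho_0$. For $u_{-\eta}$ it increases to $q_*=1+\eta^2/[L(L+1)]$ and then decreases to $1$. The second identity gives $u'^2+qu^2\le q_*$ on the decreasing part, and the first extends this back to $\rho_0$. Below $\rho_0$ both solutions are positive and convex, so $0\le u'\le u'(\rho_0)$ there. Thus, for all $\rho>0$,
\begin{equation}\label{bounds}
|u_\eta'|\le1,\qquad|u_\eta|\le\rho,\qquad|u_{-\eta}|\le\sqrt{q_*}\,\rho\ .
\end{equation}
In addition, $|u_\eta|\ge1$ at every extremum of $u_\eta$ beyond $\rho_0$.

Now fix numbers $0<\varepsilon<1$ and
\begin{equation}\label{param}
0\le\mu<1,\qquad0<\lambda<1+\mu,\qquad0<2\kappa<1+\mu-\frac{\lambda^2}{1+\mu}\ .
\end{equation}
We let $L\to\infty$, with $n=L/\lambda$, $m=\mu n$ and $\eta=\kappa n$. Then $q_*$ stays bounded. By Eq.~(\ref{param}), for large $n$ the function $q$ belonging to $u_\eta$ exceeds a positive constant on $\rho\ge(1+\mu)n$. By Sturm's comparison theorem, $u_\eta$ has two zeros within a bounded distance above $(1+\mu)n$. Between them lies an extremum $\rho_n$, and $\omega_n\equiv\rho_n-m=n+O(1)$. Since $|u_\eta(\rho_n)|\ge1$ and $|u'_\eta|\le1$, we have $|u_\eta|\ge\frac12$ for $|\rho-\rho_n|\le\frac12$.

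Let $g$ be the Fourier transform of a fixed smooth, even, non-negative function of unit integral supported in $|t|<\varepsilon$. It decays faster than any power, and it exceeds $\frac12$ on $[-\frac12,\frac12]$. We choose
\begin{equation}\label{F}
F(\omega)=\frac{u_\eta(\omega+m)}{(\omega+m)^{L+1}}\;g(\omega-\omega_n)\ .
\end{equation}
By Eq.~(\ref{coulomb}), the first factor is the transform of a function supported in $|t|\le1$. Hence $f$ is smooth, and we may take $R=1+\varepsilon$. Equations (\ref{weight}), (\ref{reflect}) and (\ref{bounds}) give, for large $n$,
\begin{equation}\label{three}
\begin{aligned}
w|F|^2&\ge{\rm const}/n&&\text{for }|\omega-\omega_n|\le\tfrac12\ ,\\
w|F|^2&\le\omega\,g(\omega-\omega_n)^2&&\text{for }\omega\ge m\ ,\\
w|F|^2&\le q_*e^{-2\pi\eta}\,|\omega|\,g(\omega-\omega_n)^2&&\text{for }\omega\le-m\ .
\end{aligned}
\end{equation}
The first line shows that $I_+\ge{\rm const}/n$. The second shows that positive frequencies with $|\omega-\omega_n|>\sqrt n$ contribute less than any inverse power of $n$, both to $I_+$ and to the integral in Eq.~(\ref{SEs}). The third shows that $I_-$ and the negative-frequency part of that integral are $O(e^{-2\pi\eta})$. Consequently
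\begin{equation}\label{asym}
E=kn\,[1+o(1)],\qquad s=k\lambda n,\qquad S\ge k\beta\ge k\,[2\pi\kappa n-O(\ln n)]\ .
\end{equation}
We let $L\to\infty$ first, and then let $\varepsilon\to0$ and $\kappa$ tend to its upper limit. This produces a sequence of localized states with
\begin{equation}\label{limit}
\frac{s}{RE}\to\lambda,\qquad\liminf\frac{S}{RE}\ge\pi\left(1+\mu-\frac{\lambda^2}{1+\mu}\right)\ .
\end{equation}

For $\mu=0$ the right-hand side is $\pi(1-\lambda^2)$, which {\it saturates} Eq.~(\ref{cft}). As $\mu\to1$ it tends to $2\pi(1-\lambda^2/4)$, which {\it saturates} Eq.~(\ref{general}). The end points of the ranges of $\lambda$ follow by a further limit. The number $k$ and the unit of length are free, so any $R$ and $E$ can be reached. Thus neither bound can be replaced, in its class of theories, by a continuous function of $R$, $E$ and $s$ that is smaller anywhere in the allowed range.

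The same holds asymptotically for the number of distinguishable states. Take ${\cal N}$ independent copies of the field, excite one of them as above, and measure $a^*a$ in every copy. In an unexcited copy the result exceeds $k'=k-k^{2/3}$ with probability at most $e^{-\beta k'}$. In the excited copy its mean is $k+O(1)$ and its variance is $O(k)$, so it exceeds $k'$ with probability $1-O(k^{-1/3})$. For ${\cal N}=\lfloor e^{\beta k'}/k\rfloor$ and $k\to\infty$ at fixed $L$, the excited copy is therefore identified with vanishing error, while $\ln{\cal N}=k\beta\,[1+o(1)]$. Hence Eq.~(\ref{limit}) also holds with $\ln{\cal N}$ in place of $S$.

Since $1-\lambda^2/4>\sqrt{1-\lambda^2}$ for $0<\lambda\le1$, localized states violate Eq.~(\ref{hod}) throughout the range $0<s\le RE$. They can also exceed M{\o}ller's limit by any factor smaller than two. This does not contradict the GSL or M{\o}ller's theorem. Our $R$ is the radius at one instant, whereas the body of Ref.~\cite{Hod} keeps its radius for all time, and we have not assumed a positive energy density. The examples also use fields of high spin and, in the counting version, many species. They show that Eq.~(\ref{hod}), unlike Eq.~(\ref{bek}), does not follow for localized states from the general principles of field theory alone.

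Strict localization can be relaxed. Let $\xi$ be cyclic and separating for ${\cal A}(O)$, with finite relative entropies on this algebra and on its commutant, and with finite $\langle K_O\rangle$. Then the difference of the two entropies is $\langle K_O\rangle$ \cite{HL}. For $O\supset D$ the commutant of ${\cal A}(O)$ lies in that of ${\cal A}(D)$. If these hypotheses hold for $D$ and for the two wedges, Eqs.~(\ref{general}) and (\ref{cft}) therefore remain true without Eq.~(\ref{loc}), provided the relative entropy on the commutant of ${\cal A}(D)$ is added to their right-hand sides.

Some limitations remain. Our bounds concern relative entropy and locally distinguishable states, not the von Neumann entropy of a global mixed state. We have neglected self-gravity and make no claim about black holes. For interacting non-conformal theories we have proved only Eq.~(\ref{general}), and we do not know whether the existence of a stress tensor improves it. Nor do we claim that the coefficient $4$ in Eq.~(\ref{scalar}) is optimal.

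In summary, we have found the exact dependence on spin of the entropy bound for localized quantum systems, both for relativistic theories in general [Eq.~(\ref{general})] and for conformal theories [Eq.~(\ref{cft})]. Each result strengthens the spin-independent bound previously proved for its class. For conformal matter, and for free scalar matter up to $s\simeq0.9RE$, Hod's conjecture holds in a {\it stronger} form. The largest spin that general principles allow a localized system to carry is $2RE$, twice the classical limit.

\begin{thebibliography}{99}
\bibitem{note} The right-hand side of Eq.~(\ref{heinz}) is finite because $V\Omega$ lies in the domain of $\Delta_D^{1/2}$, and its right derivative at $\theta=0$ is $-\langle K_D\rangle$ by monotone convergence. The left-hand side is at least $1+\theta\,{\rm tr}(TMT^*\ln\hat\delta)$, since $e^v\ge1+v$. This trace converges absolutely by our assumption on $M$. Indeed, the $\Theta_\sigma$ do not increase the rotation-invariant form $\|\psi\|^2+\|\omega\psi\|^2+\|\nu_x\psi\|^2+\|\nu_y\psi\|^2$, and the $\Pi_\tau$ commute with $\omega$ and $\nu_x$. The same estimate justifies averaging over the axes under the trace.
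\end{thebibliography}

\end{document}
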